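\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\lam}{\lambda}
\newcommand{\stb}{s_{2\beta}}
\newcommand{\mmin}{m_{\rm min}}
\newcommand{\mmax}{m_{\rm max}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\begin{document}

\title{Mixing-Independent Signals for\\ R-Parity Violating Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searches for a neutralino LSP decaying through $L_iQ_j\bar D_k$ rely on its
charged lepton branching fraction $B_\ell$ and on its decay length. These are
usually evaluated at benchmark points or in parameter scans. We bound both at
tree level for arbitrary complex neutralino mixing and arbitrary sfermion
masses, keeping the full propagators. The main step is to show that gauge
invariance places the gaugino width of each channel between the widths for two
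degenerate spectra. For degenerate sfermions we find
$B_\ell\geq\frac12-1/\sqrt7=12.2\%$, which is optimal. For any spread of
masses we give a bound which is within 13\% of optimal. With the Higgsino
couplings included, these bounds hold for 17 of the 18 operators without a top
quark, and the remaining one is a true exception. We also obtain an upper
bound on the lifetime which is optimal for vanishing Yukawa couplings. For a
45\,GeV LSP, 100\,GeV sfermions and charginos above 100\,GeV,
$\lam'\geq1.4\cdot10^{-5}$ ensures $c\tau\leq1$\,m for {\it every} mixing.
Leading QCD logarithms lower the 12.2\% to about 10\% for a typical LHC
spectrum.
\end{abstract}

\section{Introduction}
If the supersymmetric Standard Model conserves baryon number but not R-parity,
its superpotential can contain the terms
\beq
\lam'_{ijk}L_iQ_j\bar D_k .
\label{op}
\eeq
Here $L$ and $Q$ are the lepton and quark doublets, $\bar D$ is the down-type
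singlet, and $i,j,k$ label the generations. A neutralino $\chi$ which is the
lightest supersymmetric particle (LSP) then has the decays
\beq
\chi\to e_i^-u_j\bar d_k,\qquad \chi\to\nu_id_j\bar d_k,
\label{decays}
\eeq
and their charge conjugates. We denote the two rates, conjugates included, by
$\Gamma_\ell$ and $\Gamma_\nu$, and define
$B_\ell=\Gamma_\ell/(\Gamma_\ell+\Gamma_\nu)$.

Dreiner and Morawitz \cite{dm} combined these decays with sfermion production
by gauge interactions at HERA. The production rate does not involve $\lam'$,
so couplings down to about $3\cdot10^{-6}$ become accessible. However, they
found that the decay depends strongly on the neutralino mixing. They quoted
mass reaches for two benchmarks, with $B_\ell=0.80$ and $0.16$. At the
smallest couplings the LSP left the detector in half of their mixing
scenarios. The same two uncertainties affect any later search for the leptons
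of Eq.~(\ref{decays}).

In this paper we determine how small $B_\ell$ can be and how long the LSP can
live. Our results extend the earlier work as follows.
\begin{itemize}
\item We prove a two-sided bound on the gaugino part of each width,
Eq.~(\ref{comp}). It holds for all sfermion masses down to the LSP mass and
excludes a complete cancellation among the three exchange diagrams.
\item We find the exact range of $B_\ell$ from the gaugino couplings for any
spectrum, Eq.~(\ref{pencil}). We also find a nearly optimal lower bound,
Eq.~(\ref{floor}), which includes the Higgsino couplings.
\item We bound the lifetime without reference to the gaugino masses or their
phases, Eq.~(\ref{life}). A lower limit on the chargino mass can then replace
a scan over the mixing.
\item We show that the decays (\ref{decays}) dominate over the four-body
decays used in Ref.~\cite{abc} even for an almost pure Higgsino, up to TeV
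masses, unless $\tan\beta$ is close to one.
\end{itemize}
We work under the following assumptions.
\begin{itemize}
\item[{\bf (A1)}] The LSP is the lightest neutralino of the MSSM. Its mass $M$
is well above the hadronic scale. The parameters $M_1,M_2,\mu$ are arbitrary
complex numbers, and $\tan\beta\geq1$.
\item[{\bf (A2)}] One operator (\ref{op}) with $j\neq3$ is present. There are
no bilinear R-parity violating terms.
\item[{\bf (A3)}] We neglect final state masses, sfermion widths, and
left-right and flavour mixing. We keep the Yukawa couplings of the Higgsinos.
The five exchanged sfermions
$\tilde e_L,\tilde\nu,\tilde u_L,\tilde d_L,\tilde d_R$ have independent
masses in an interval $[\mmin,\mmax]$ with $\mmin>M$.
\end{itemize}
All statements are at tree level except in Section~\ref{qcd}.

Section 2 reviews what is known. Section 3 establishes two properties of the
neutralino mass matrix, and Section 4 derives the bounds. In Section 5 we
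apply them to the signals and examine two corrections. We conclude in
Section 6.

\section{Existing Bounds}
The earlier results relevant here concern (a) searches and (b) the decay
itself.

(a) With the full HERA data, H1 excluded resonantly produced squarks up to
$275\gev$ for $\lam'=0.3$, in the part of parameter space it considered
\cite{h1}. The present LHC coverage of the operators (\ref{op}) is surveyed in
Ref.~\cite{abc}. It is substantial for coloured sparticles, while gaps remain
for electroweak ones. ATLAS has recently searched for displaced Higgsino
decays through $\lam'_{211}$, using the muon as a tag \cite{atlas}.

(b) The decay of a photino was studied in Ref.~\cite{bd} and that of a general
neutralino in Ref.~\cite{dm}. Matrix elements with sfermion mixing are given
in Refs.~\cite{bg,drs,bgkt}, and the last of these also explores the widths
numerically. A two-component derivation, using the Fierz identity which we
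also employ, appears in Section~6.21 of Ref.~\cite{dhm}, together with the
width for heavy sfermions. The scalar and tensor operators of that limit are
discussed in Refs.~\cite{vds,dd}, and their QCD running in Ref.~\cite{dd}.

These works give the rates at any chosen point of parameter space. To our
knowledge, no bounds valid for all mixings and all sfermion masses have been
given.

\section{Neutralino Mixing}
We use the conventions of Ref.~\cite{martin}. We write $s_W,c_W,t_W$ for the
sine, cosine and tangent of the weak angle, and $\stb=\sin2\beta$. The
neutralino mass matrix, in the basis
$(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$, and the chargino mass
matrix are
\beq
{\cal M}=\begin{pmatrix}{\rm diag}(M_1,M_2)&m_Z\,{\bf e}{\bf v}^T\\
m_Z\,{\bf v}{\bf e}^T&-\mu\sigma_1\end{pmatrix},\quad
X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\
\sqrt2m_W\cos\beta&\mu\end{pmatrix}.
\eeq
Here ${\bf e}=(-s_W,c_W)^T$, ${\bf v}=(\cos\beta,-\sin\beta)^T$, and
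$\sigma_1$ is the Pauli matrix. The LSP is a unit vector $n$ with
${\cal M}n=Mn^*$. We split it into ${\bf n}=(n_1,n_2)^T$ and
${\bf u}=(n_3,n_4)^T$, and call $n_Z={\bf e}^T{\bf n}$ its zino component.
The total width will depend on the weighted gaugino content
\beq
P=|n_2|^2+\kappa|n_1|^2,\qquad \kappa=\tfrac79t_W^2 .
\eeq

\subsection{Minimal Gaugino Content}
\label{content}
As is customary (see e.g.\ Ref.~\cite{ckmz}), we solve for the components of
$n$ at a given mass. The two Higgsino rows of ${\cal M}n=Mn^*$ read
$m_Zn_Z{\bf v}-\mu\sigma_1{\bf u}=M{\bf u}^*$. They do not contain $M_1$ or
$M_2$. Eliminating ${\bf u}^*$ with the conjugate equation gives
\beq
(|\mu|^2-M^2)\,{\bf u}=m_Z(\mu^*n_Z\,\sigma_1{\bf v}-Mn_Z^*\,{\bf v}).
\eeq
We take the norm and use ${\bf v}^T\sigma_1{\bf v}=-\stb$ to find
\beq
|n_Z|^2\geq\xi^2|{\bf u}|^2,\qquad
\xi^2=\frac{(|\mu|^2-M^2)^2}{m_Z^2\,(|\mu|^2+M^2+2M|\mu|\stb)} .
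\label{xi}
\eeq
Equality holds for real $n_Z$ and $\mu>0$.

Since $|{\bf u}|^2=1-|{\bf n}|^2$, Eq.~(\ref{xi}) states that
${\bf n}^\dagger({\bf e}{\bf e}^T+\xi^2){\bf n}\geq\xi^2$. The left side is at
most $\Lambda P$, where $\Lambda$ is the larger root of
$\det[{\bf e}{\bf e}^T+\xi^2-\Lambda\,{\rm diag}(\kappa,1)]=0$, that is of
\beq
\kappa\Lambda^2-\omega\Lambda+\xi^2(1+\xi^2)=0,\qquad
\omega=\tfrac{16}9s_W^2+(1+\kappa)\xi^2 .
\eeq
Hence
\beq
P\geq P_0\equiv\frac{\xi^2}{\Lambda}
=\frac{2\kappa\xi^2}{\omega+\sqrt{\omega^2-4\kappa\xi^2(1+\xi^2)}} .
\label{P0}
\eeq
The off-diagonal entry of ${\bf e}{\bf e}^T$ is negative, so the eigenvector
belonging to $\Lambda$ can be chosen real with $n_1n_2<0$. For large $\xi$,
$P_0$ tends to the bino value $\kappa$. For small $\xi$,
$P_0\simeq7\xi^2/(16c_W^2)$.

We can trade $|\mu|$ for the lighter chargino mass $m_C$. The smaller singular
value of $X$ cannot exceed the norm of its second row, so
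\beq
|\mu|^2\geq\mu_0^2\equiv m_C^2-2m_W^2\cos^2\beta .
\label{mu0}
\eeq
$P_0$ increases with $\xi$, because the set of vectors allowed by
Eq.~(\ref{xi}) shrinks. Furthermore
\beq
\frac1{\xi^2}=\frac{m_Z^2}2\left[\frac{1+\stb}{(|\mu|-M)^2}
+\frac{1-\stb}{(|\mu|+M)^2}\right],
\eeq
so for $|\mu|>M$ the quantity $\xi$ increases with both $|\mu|$ and
$\tan\beta$. Whenever $\mu_0>M$ we may therefore evaluate $P_0$ at
$|\mu|=\mu_0$, inserting lower limits for $m_C$ and $\tan\beta$.

\subsection{Attainable Mixings}
\label{attain}
To establish optimality later, we show that every real ratio $n_1/n_2$ with
$n_1n_2\neq0$ occurs for a state which really is the LSP. Take real parameters
and $|\mu|>M$. Eliminating the Higgsino block shows that $t\in(-|\mu|,|\mu|)$
is an eigenvalue of ${\cal M}$ exactly when the matrix
\beq
\Omega(t)={\rm diag}(M_1,M_2)-t-\gamma(t)\,{\bf e}{\bf e}^T,\qquad
\gamma(t)=m_Z^2\,\frac{t+\mu\stb}{\mu^2-t^2},
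\eeq
is singular. We have
$\gamma'(t)=m_Z^2(\mu^2+t^2+2t\mu\stb)/(\mu^2-t^2)^2>0$, so $\Omega'(t)$ is
negative definite.

If $n_1n_2<0$, choose any $\mu>M$. If $n_1n_2>0$, choose any $\mu<-M/\stb$. In
both cases $\gamma\equiv\gamma(M)$ obeys $\gamma n_1n_2<0$. Now set
$M_a=M+\gamma\,e_an_Z/n_a$ for $a=1,2$. Then
\beq
\Omega(M)=-\frac{\gamma s_Wc_W}{n_1n_2}
\begin{pmatrix}n_2^2&-n_1n_2\\-n_1n_2&n_1^2\end{pmatrix}
\eeq
is positive semidefinite and annihilates ${\bf n}$. Thus $M$ is an eigenvalue
with the required mixing. For $-|\mu|<t<M$ the matrix $\Omega(t)$ is positive
definite, so no neutralino is lighter.

For the charginos consider
\beq
\det(XX^T-M^2)=(M_2^2-M^2)(\mu^2-M^2)-2m_W^2(M_2\mu\stb+M^2)+m_W^4\stb^2 .
\eeq
This is convex in $M_2$. At $M_2=M+\gamma c_W^2$ its value is
$m_W^4M^2(1-\stb^2)/(\mu^2-M^2)\geq0$ and its slope is
$2M(\mu^2-M^2+m_W^2)>0$. Our choice
$M_2=M+\gamma c_W^2-\gamma s_Wc_Wn_1/n_2$ lies above this point, so the
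determinant is positive. The heavier chargino has mass at least $|\mu|>M$, and
hence both charginos are heavier than $M$.

Finally, $|{\bf u}|^2=\gamma'(M)n_Z^2$. The Higgsino content can thus be made
arbitrarily small by increasing $|\mu|$.

\section{LSP Decays}
\subsection{Matrix Element}
Each channel involves three left-handed fields $f_a$, $a=1,2,3$. They are
$(e_i,u_j,d_k^c)$ or $(\nu_i,d_j,d_k^c)$. The gaugino interaction is
$-\sqrt2\,b_a\tilde f_a^*(\chi f_a)+{\rm h.c.}$, with $b_a=gT_3n_2+g'Yn_1$. In
terms of $w=gn_2/2$ and $y=g'n_1$,
\beq
b^\ell=\left(-w-\frac y2,\;w+\frac y6,\;\frac y3\right),\qquad
b^\nu=\left(w-\frac y2,\;-w+\frac y6,\;\frac y3\right).
\label{b}
\eeq
Because the operator (\ref{op}) is gauge invariant, both channels satisfy
\beq
b_1+b_2+b_3=0 .
\label{sum}
\eeq
We shall need the sums $\Sigma=\sum_a|b_a|^2$, which are
\beq
\Sigma_{\ell,\nu}=2|w|^2+\tfrac7{18}|y|^2\pm\tfrac43{\rm Re}(wy^*),
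\qquad \Sigma_\ell+\Sigma_\nu=g^2P .
\label{Sigma}
\eeq

Let $z_a=(p_\chi-p_a)^2/M^2$. The Dalitz region is $z_a\geq0$,
$z_1+z_2+z_3=1$. We write $\int$ for $\int dz_1dz_2$ over this region, a
measure which is symmetric in all three variables. The exchange of
$\tilde f_a$ carries the factor
\beq
x_a=b_aD_a(z_a),\qquad D_a(z)=\frac1{m_a^2-M^2z}>0 .
\eeq
Up to a phase, the amplitude is $\sqrt2\lam'\sum_ax_a{\cal T}_a$, where
${\cal T}_1=(\chi f_1)(f_2f_3)$ and cyclically.

The spin sums are $\sum|{\cal T}_a|^2=M^4z_a(1-z_a)$. The mixed spin sums are
real, since only three momenta are independent. The Fierz identity
${\cal T}_1+{\cal T}_2+{\cal T}_3=0$ then fixes them to be
$\sum{\cal T}_a{\cal T}_c^*=-M^4z_az_c$ for $a\neq c$. Averaging over the LSP
spin and summing over colour, we obtain the squared amplitude
$3|\lam'|^2M^4V$, with
\beq
V=\sum_az_a|x_a|^2-\Big|\sum_az_ax_a\Big|^2 .
\label{var}
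\eeq
This is the known matrix element \cite{dm,dhm}, rewritten as the variance of
the $x_a$ with weights $z_a$.

For two functions $f,f'$ we define the symmetric bilinear forms
\beq
A(f,f')=\int z_1(1-z_1)f(z_1)f'(z_1),\qquad
I(f,f')=\int z_1z_2\,f(z_1)f'(z_2).
\eeq
Both are non-negative for non-negative arguments. The phase space factor is
$M\,dz_1dz_2/(256\pi^3)$, and the conjugate final state doubles the rate.
Therefore
\beq
\Gamma_{\ell,\nu}=\frac{3|\lam'|^2M^5}{128\pi^3}\,(G_{\ell,\nu}+H_{\ell,\nu}),
\qquad G=\int V .
\label{width}
\eeq

The term $H$ comes from the Higgsino vertices. Each of these reverses the
chirality of a different final fermion. Under (A3) they therefore interfere
neither with each other nor with the gaugino amplitude. With Yukawa couplings
$h_f$ and $A_{\tilde f}=A(D_{\tilde f},D_{\tilde f})$, they give
\begin{align}
2H_\ell&=|n_3|^2(h_{e_i}^2A_{\tilde e_L}+h_{d_k}^2A_{\tilde d_R})
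+|n_4|^2h_{u_j}^2A_{\tilde u_L},\nonumber\\
2H_\nu&=|n_3|^2(h_{d_j}^2A_{\tilde d_L}+h_{d_k}^2A_{\tilde d_R}).
\label{H}
\end{align}

\subsection{Dependence on the Sfermion Masses}
For a reference mass $m>M$, with propagator $D_0(z)=1/(m^2-M^2z)$, let
\beq
F(m)=A(D_0,D_0)+I(D_0,D_0).
\eeq
$F$ decreases with $m$. As shown in the Appendix, $8m^4F(m)$ rises from 1 for
$m\gg M$ to $8(\pi^2/6-1)=5.16$ at $m=M$. Setting $x_a=D_0(z_a)$ in
$\int V\geq0$ gives $A(D_0,D_0)\geq2I(D_0,D_0)$. Hence
\beq
\tfrac23F\leq A(D_0,D_0)\leq F,\qquad I(D_0,D_0)\leq\tfrac13F .
\label{AF}
\eeq

Our central result is that in each channel, for every mixing,
\beq
\boxed{\;F(\mmax)\,\Sigma\;\leq\;G\;\leq\;F(\mmin)\,\Sigma\;}
\label{comp}
\eeq
with equality on both sides for degenerate sfermions. This cannot be read off
diagram by diagram. Because of the interference, $G$ is in general not
monotonic in the individual masses.

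We begin with the lower bound. The covariance
\beq
\langle x,x'\rangle=\int\Big[\sum_az_ax_a^*x_a'
-\Big(\sum_az_ax_a\Big)^*\sum_cz_cx_c'\Big]
\eeq
is a positive semidefinite Hermitian form with $\langle x,x\rangle=G$. Take
$x_a^0=b_aD_0(z_a)$. By the symmetry of the measure and Eq.~(\ref{sum}),
\begin{align}
\langle x,x^0\rangle&=\sum_a|b_a|^2A(D_a,D_0)
-\sum_ab_a^*\,I(D_a,D_0)\sum_{c\neq a}b_c\nonumber\\
&=\sum_a|b_a|^2\,[A(D_a,D_0)+I(D_a,D_0)] .
\label{overlap}
\end{align}
Every term is now non-negative. In particular
$\langle x^0,x^0\rangle=F(m)\Sigma$. For $m=\mmax$ we have $D_a\geq D_0$, so
$\langle x,x^0\rangle\geq F(\mmax)\Sigma$. The Cauchy--Schwarz inequality
$G\geq\langle x,x^0\rangle^2/\langle x^0,x^0\rangle$ gives the lower bound.

For the upper bound, note that Eq.~(\ref{sum}) implies
$2{\rm Re}(b_1b_2^*)=|b_3|^2-|b_1|^2-|b_2|^2$, and cyclically. This turns $G$
into
\beq
G=\sum_ac_a|b_a|^2,\qquad
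c_1=A(D_1,D_1)+I(D_1,D_2+D_3)-I(D_2,D_3),
\label{c}
\eeq
with $c_2$ and $c_3$ obtained by permutation. For $m=\mmin$ we have
$D_a\leq D_0$. Replacing $D_1$ by $D_0$ in $c_1$ then yields
\beq
c_1\leq F(\mmin)-I(D_0-D_2,\,D_0-D_3)\leq F(\mmin).
\eeq
The same holds for $c_2$ and $c_3$, which completes the proof of
Eq.~(\ref{comp}).

A lower bound also survives if one sfermion decouples. Choose $m$ to be the
middle one, $m_{\rm mid}$, of the three masses in the channel. Two of the
brackets in Eq.~(\ref{overlap}) are then at least $F(m_{\rm mid})$. By
Eq.~(\ref{sum}), any two of the $|b_a|^2$ add up to at least $\Sigma/3$. The
Cauchy--Schwarz inequality now gives
\beq
G\geq\tfrac19F(m_{\rm mid})\,\Sigma .
\eeq

\subsection{Charged Lepton Branching Fraction}
We first consider the gaugino terms alone, and then add the Higgsino terms.

\subsubsection{Degenerate Sfermions}
For equal sfermion masses, $F$ cancels in the ratio of the widths and
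\beq
B_\ell=\frac12+\frac{2t_W{\rm Re}(n_1n_2^*)}{3P},
\label{Bdeg}
\eeq
however close the sfermions are to the LSP. From Eq.~(\ref{Sigma}) and
$2|w|^2+\frac7{18}|y|^2\geq\frac{2\sqrt7}3|wy|$ we find
\beq
R_0\leq\frac{\Sigma_\ell}{\Sigma_\nu}\leq\frac1{R_0},\qquad
R_0=\frac{\sqrt7-2}{\sqrt7+2}=0.139 .
\label{R0}
\eeq
Equivalently,
\beq
12.2\%=\frac12-\frac1{\sqrt7}\;\leq\;B_\ell\;\leq\;
\frac12+\frac1{\sqrt7}=87.8\% .
\label{range}
\eeq
The end points occur at $y/w=\mp6/\sqrt7$. By Section~\ref{attain}, both are
realised by an LSP. The photino value, $7/8$, lies just below the maximum.

We can check Eq.~(\ref{Bdeg}) against the two benchmarks of Ref.~\cite{dm}.
For real parameters $n_1/n_2=-t_W(M_2-M)/(M_1-M)$, where $\det\Omega(M)=0$.
With masses in GeV we obtain
\begin{center}
\begin{tabular}{cccc|ccc|c}
$M_1$&$M_2$&$\mu$&$\tan\beta$&$M$&$n_1/n_2$&$B_\ell$&Ref.~\cite{dm}\\ \hline
40&79.9&$-200$&1&44.5&$4.3$&0.80&0.80\\
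55&109.9&$+200$&4&44.2&$-3.3$&0.16&0.16
\end{tabular}
\end{center}
The cancellation of $F$ also explains why those values do not change as the
common sfermion mass is varied from 45 to $105\gev$.

\subsubsection{General Sfermion Masses}
Let $c_a$ and $c_a'$ be the coefficients (\ref{c}) of the charged lepton and
neutrino channels. Inserting Eq.~(\ref{b}) gives
\beq
G_\ell=(c_1+c_2)|w|^2+\tfrac13(3c_1+c_2){\rm Re}(wy^*)
+\tfrac1{36}(9c_1+c_2+4c_3)|y|^2 ,
\eeq
and $G_\nu$ follows from $c\to c'$, $w\to-w$. Both forms are positive definite
by Eq.~(\ref{comp}). The ratio $R=G_\ell/G_\nu$ therefore fills exactly the
interval between their two generalised eigenvalues. These are the roots of
\begin{gather}
(c_1'c_2'+c_2'c_3'+c_3'c_1')R^2-UR+(c_1c_2+c_2c_3+c_3c_1)=0,\label{pencil}\\
U=9c_1c_1'+4(c_1c_2'+c_2c_1')+c_2c_2'+(c_1+c_2)c_3'+c_3(c_1'+c_2').\nonumber
\end{gather}
The eigenvectors are real, so Section~\ref{attain} again applies.

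As an example, take common squark and slepton masses
$m_{\tilde q},m_{\tilde l}\gg M$. Then $c=c'\propto(2p-1,3,3)$ with
$p=(m_{\tilde q}/m_{\tilde l})^2+(m_{\tilde q}/m_{\tilde l})^4$. The range is
\beq
|2B_\ell-1|\leq\frac{\sqrt3\,p}{\sqrt{(p+1)(3p+1)}} .
\eeq
The smallest $B_\ell$ is 33\%, 12.2\% and 1.6\% for
$m_{\tilde q}/m_{\tilde l}=\frac12$, 1 and 2. A general lower bound must
therefore depend on the spread of the masses.

\subsubsection{A Uniform Bound Including the Higgsinos}
We measure the spread by
\beq
K=\frac{F(\mmin)}{F(\mmax)} .
\eeq
For heavy sfermions $K=(\mmax/\mmin)^4$, and it never exceeds 5.16 times this
value. Eqs.~(\ref{comp}) and (\ref{R0}) give $G_\ell\geq(R_0/K)\,G_\nu$.

Now suppose that
\beq
h_{d_j}\leq\max(h_{e_i},h_{d_k}).
\label{yuk}
\eeq
Then $h_{d_j}^2+h_{d_k}^2\leq2(h_{e_i}^2+h_{d_k}^2)$. By Eq.~(\ref{AF}), each
$A_{\tilde f}$ lies between $\frac23F(\mmax)$ and $F(\mmin)$. Eq.~(\ref{H})
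thus gives $H_\ell\geq H_\nu/(3K)$. Since $1/3>R_0$, we can add the two
inequalities to obtain $\Gamma_\ell/\Gamma_\nu\geq R_0/K$, or
\beq
\boxed{\;B_\ell\;\geq\;\frac{R_0}{R_0+K}\;\geq\;\frac1{1+7.2\,K}\;}
\label{floor}
\eeq
for all $M_1,M_2,\mu$ and $\tan\beta$.

Condition (\ref{yuk}) holds for $j\leq k$. It also holds for $i=2,3$, because
$m_s<m_\mu$. Of the 18 operators with $j\neq3$ this leaves only
$L_1Q_2\bar D_1$, for which the bound can indeed fail. For a pure Higgsino and
degenerate sfermions this operator gives
$B_\ell\simeq m_c^2/(m_c^2+m_s^2\tan^2\beta)$, which is below 12\% for
$\tan\beta\gtrsim32$.

For $K=1$, Eq.~(\ref{floor}) is the optimal lower bound of Eq.~(\ref{range}).
It is also close to optimal for every other $K$ and every $M$. To see this,
put $\tilde\nu,\tilde d_L$ at $\mmin$ and the other three sfermions at
$\mmax$. Take $y/w=-6/\sqrt7$ and $|\mu|\to\infty$, so that $H\to0$. Then
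$G_\ell=F(\mmax)\Sigma_\ell$. Eqs.~(\ref{c}) and (\ref{AF}) give
$c_1'=c_2'=F(\mmin)$ and $c_3'\geq-F(\mmin)/3$. With $|b_3|^2=\frac47|w|^2$
and $\Sigma_\nu=(4+8/\sqrt7)|w|^2$ we find
\beq
G_\nu\geq F(\mmin)\left(\Sigma_\nu-\tfrac43|b_3|^2\right)
\geq0.89\,F(\mmin)\Sigma_\nu .
\eeq
This spectrum has $\Gamma_\ell/\Gamma_\nu<1.13\,R_0/K$. Under (A3),
Eq.~(\ref{floor}) therefore cannot be raised by more than a factor 1.13.

\subsection{LSP Lifetime}
The Higgsino terms, and any further decay modes, can only increase the total
width $\Gamma$. Combining Eqs.~(\ref{P0}), (\ref{Sigma}), (\ref{width}) and
(\ref{comp}), we obtain for all 18 operators
\beq
\boxed{\;\Gamma\;\geq\;\frac{3g^2|\lam'|^2M^5}{128\pi^3}\,F(\mmax)\,P_0
\;\geq\;\frac{3g^2|\lam'|^2M^5}{1024\,\pi^3\,\mmax^4}\,P_0\;}
\label{life}
\eeq
For vanishing Yukawa couplings, the first inequality is the best possible
bound on the three-body width at given $M$, $|\mu|>M$, $\tan\beta$ and
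$\mmax$. It is saturated by degenerate sfermions, $\mu>0$, and the eigenvector
of Section~\ref{content}. That eigenvector has $n_1n_2<0$, so it is realised
by an LSP according to Section~\ref{attain}.

Since $\xi\geq(|\mu|-M)/m_Z$, mixing can suppress the width far below that of
a bino only if $|\mu|-M\ll m_Z$. By Eq.~(\ref{mu0}), this requires a light
chargino. With $g=0.65$, Eq.~(\ref{life}) ensures $c\tau\leq1$\,m whenever
\beq
|\lam'|\geq\lam'_{1\rm m}=\frac{1.64\cdot10^{-6}}{\sqrt{P_0}}
\left(\frac{\mmax}{100\gev}\right)^2\left(\frac{45\gev}{M}\right)^{5/2}.
\eeq
Table~\ref{tab} gives some examples.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccc|cc}
$M$&$m_C\geq$&$\tan\beta\geq$&$\mmax$&$P_0$&$\lam'_{1\rm m}$\\ \hline\hline
45&100&1&100&0.0147&$1.4\cdot10^{-5}$\\
45&100&3&100&0.118&$4.8\cdot10^{-6}$\\ \hline
500&600&3&3000&0.197&$8.1\cdot10^{-6}$\\
500&502&10&3000&$4.0\cdot10^{-4}$&$1.8\cdot10^{-4}$
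\end{tabular}
\end{center}
\caption{\label{tab} Couplings which ensure $c\tau\leq1$\,m for every
neutralino mixing. Masses are tree-level values in GeV. We use $s_W^2=0.231$,
$m_Z=91.2\gev$ and $m_W=c_Wm_Z\simeq80\gev$.}
\end{table}

The first two rows use the reference masses of Ref.~\cite{dm}. Apart from a
boost factor, the thresholds quoted there are $3.7\cdot10^{-6}$ for a photino
and $1.4\cdot10^{-3}$ for a pure Higgsino decaying through $L_2Q_1\bar D_1$.
With the single additional input $m_C\geq100\gev$, the worst case over all
mixings and all 18 operators lies a factor of 100 below the Higgsino figure.

\section{Signals and Corrections}
\subsection{Lepton Signals}
An event with two LSPs contains a charged lepton from their decays with
probability $1-(1-B_\ell)^2$. It contains a positive one with probability
$1-(1-B_\ell/2)^2$. For degenerate sfermions and the 17 operators above,
\beq
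{\rm Prob}(\geq1\,\ell^\pm)\geq22.9\%,\qquad
{\rm Prob}(\geq1\,\ell^+)\geq11.8\% .
\eeq
The neutrino-rich benchmark of Ref.~\cite{dm} has 29.4\% and 15.4\%. No
mixing can reduce either fraction below 0.77 of its value at that benchmark.

Nor can the mixing make the lepton soft. Let $\mmin\gg M$, so that the $x_a$
are constant, and define
\beq
C_S=x_1-\tfrac12(x_2+x_3),\qquad C_T=x_2-x_3 .
\eeq
In the LSP rest frame, put $\epsilon=2E_\ell/M=1-z_1$. Eq.~(\ref{var}) becomes
\beq
V=\epsilon(1-\epsilon)\Big|C_S-\frac{z_2-z_3}{2\epsilon}\,C_T\Big|^2
+\frac{z_2z_3}{\epsilon}|C_T|^2 .
\eeq
Integrating over $0\leq z_2\leq\epsilon$ gives
\beq
\frac{dG}{d\epsilon}=\epsilon^2(1-\epsilon)|C_S|^2
+\frac{\epsilon^2(3-\epsilon)}{12}|C_T|^2,\qquad
G=\frac{|C_S|^2}{12}+\frac{|C_T|^2}{16}.
\label{ST}
\eeq
Each Higgsino term has the same form, with only one non-zero $x_a$. The
fraction of decays below $\epsilon$ is $4\epsilon^3-3\epsilon^4$ for the first
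shape. For the second it is $(4\epsilon^3-\epsilon^4)/3$, which is never
larger. Thus for any mixing, at least a fraction $1-4\epsilon^3+3\epsilon^4$
of the leptons lies above $\epsilon$. For example, at least 68\% have
$E_\ell>M/4$.

\subsection{QCD Logarithms}
\label{qcd}
Suppose the sfermion masses are all of order $\tilde m\gg M$, with $\lam'$
defined at the scale $\tilde m$. The coefficients $C_S$ and $C_T$ multiply the
scalar and tensor quark currents. At leading logarithmic order they run as
\cite{dd}
\beq
C_S\to\eta^{4/\beta_0}C_S,\qquad C_T\to\eta^{-4/(3\beta_0)}C_T,
\eeq
where $\eta=\alpha_s(M)/\alpha_s(\tilde m)$ and $\beta_0=11-2n_f/3$. The
Higgsino terms involve scalar or vector currents, and the latter do not run.

Let $\zeta=\eta^{-32/(3\beta_0)}$. Every term in Eqs.~(\ref{H}) and (\ref{ST})
is multiplied by a factor between $\zeta^{1/4}$ and $\zeta^{-3/4}$. Hence
Eq.~(\ref{life}) holds with an extra factor $\zeta^{1/4}$, and
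Eq.~(\ref{floor}) holds with $K\to K/\zeta$.

For degenerate sfermions we have
$G_{\ell,\nu}\propto3|w\pm y/2|^2+\zeta|w\mp y/6|^2$. The argument leading to
Eq.~(\ref{range}) then gives the exact gaugino range at this order,
\beq
|2B_\ell-1|\leq\frac{9-\zeta}{\sqrt{(3+\zeta)(27+\zeta)}} .
\eeq
For $M=500\gev$ and $\tilde m=3$\,TeV one has $\eta\simeq1.2$ and
$\zeta\simeq0.76$. The minimum of $B_\ell$ becomes 9.6\%, and the bound on the
width drops by 7\%.

\subsection{Four-Body Decays}
For couplings to light quarks, Ref.~\cite{abc} assigns to a Higgsino LSP the
decays (\ref{decays}) with an additional $W$, $Z$ or $h$, mediated by a
virtual gaugino. If these dominated, $B_\ell$ would not describe the signal.
We therefore compare the two rates for $|M_{1,2}|,\tilde m\gg M\gg m_h$. We
assume decoupled heavy Higgs bosons and degenerate doublets, and neglect the
Yukawa couplings. At leading power in $M/m_W$, the $W$ and $Z$ can be replaced
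by their Goldstone bosons \cite{cg}.

Integrating out the gauginos replaces $\tilde B$ and $\tilde W^3$ in the decay
operators by multiples of
\beq
(n_3\cos\beta\;\phi-n_4\sin\beta\;\phi^*)\,\chi,\qquad
\phi=(v_0+h+i\pi^0)/\sqrt2 .
\eeq
Here $v_0=246\gev$, $\pi^0$ is the neutral Goldstone boson, and
$|n_3|^2=|n_4|^2=\frac12$. The $v_0$ term gives the three-body decay. Its
squared coefficient is at least $v_0^2(1-\stb)/4$. The squared coefficients of
$h$ and $\pi^0$ add up to $\frac12$.

The exchange of $\tilde W^1$ and $\tilde W^2$ adds charged Goldstone emission,
at twice the rate of the $\tilde W^3$ term. By $SU(2)$ invariance the
different gauginos do not interfere once the fermionic final states are
summed. The total weight for boson emission is thus at most $\frac32$.

By Lorentz covariance and dimensional analysis, the spin sum and phase space
integral for three massless fermions of total momentum $q$ is proportional to
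$(p_\chi\cdot q)(q^2)^2$. If the boson has energy $xM/2$, then
$p_\chi\cdot q=M^2(1-x/2)$ and $q^2=M^2(1-x)$. Relative to $q=p_\chi$, the
boson phase space supplies the factor
\beq
\frac{M^2}{16\pi^2}\int_0^1dx\;x\left(1-\frac x2\right)(1-x)^2
=\frac{M^2}{240\pi^2} .
\eeq
In this limit we therefore find
\beq
\frac{\Gamma_{\rm 4\,body}}{\Gamma_{\rm 3\,body}}
\leq\frac{M^2}{40\pi^2v_0^2\,(1-\stb)} .
\eeq
For $M=1$\,TeV and $\tan\beta\geq10$ this is about 5\% at most. The gaugino
masses have dropped out, because both rates vanish together as the Higgsino
becomes pure.

\section{Discussion and Conclusions}
We have bounded the two decay properties which made the signals of
Ref.~\cite{dm} depend on the neutralino mixing. Under (A1)--(A3) and at tree
level, the results are as follows.
\begin{itemize}
\item The gaugino width of each channel lies between its values for degenerate
sfermions at the heaviest and at the lightest mass.
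\item Except for $L_1Q_2\bar D_1$, the charged lepton branching fraction is at
least $1/(1+7.2K)$. For degenerate sfermions the optimal bound is
$\frac12-1/\sqrt7$.
\item The lifetime is bounded in terms of $\lam'$, $M$, $\mmax$, $\tan\beta$
and either $|\mu|$ or the chargino mass.
\end{itemize}
These statements do not depend on how the LSP is produced. They apply equally
at HERA, at the LHC and at future colliders.

We have not simulated a detector, and we do not claim a new mass limit. Such a
limit also needs the production cross section and the selection efficiency,
which have their own dependence on the parameters. The chargino form of the
lifetime bound requires $m_C^2>M^2+2m_W^2\cos^2\beta$. Non-logarithmic loop
corrections are not included. Large sbottom or stau mixing, bilinear R-parity
violation, and decays to top quarks lie outside our assumptions.

\section*{Appendix}
We first give the integrals. Let $r_a=M^2/m_a^2$. Direct integration yields
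\beq
A(D_a,D_a)=\frac{\frac12r_a(6-5r_a)+(1-r_a)(3-r_a)\ln(1-r_a)}{m_a^4\,r_a^4}.
\eeq
Expanding the propagators and using $\int z_1^kz_2^l=k!\,l!/(k+l+2)!$ yields
\beq
I(D_a,D_c)=\frac1{m_a^2m_c^2}\sum_{k,l\geq0}
\frac{(k+1)!\,(l+1)!}{(k+l+4)!}\,r_a^kr_c^l .
\eeq
Thus $8m^4F=1+\frac45r+\frac{26}{45}r^2+\dots$ with $r=M^2/m^2$. All the
coefficients are positive, since the propagators have positive expansions.

At $r=1$ we have $m^4A=\frac12$. For $I$ we use $z/(1-z)=1/(1-z)-1$ together
with
\beq
\int\frac1{(1-z_1)(1-z_2)}=\frac{\pi^2}6,\qquad
\int\frac1{1-z_1}=1,\qquad\int1=\frac12 .
\eeq
This gives $m^4I=\pi^2/6-\frac32$, and so $m^4F=\pi^2/6-1$.

The proof of Eq.~(\ref{comp}) used only Eq.~(\ref{sum}), so it also covers the
other trilinear operators. For $\lam L_iL_j\bar E_k$ there are two channels,
each with $b=(w-y/2,\,-w-y/2,\,y)$ and colour factor 1. For
$\lam''\bar U_i\bar D_j\bar D_k$ with $i\neq3$ there is one channel, with
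$b=y\,(-\frac23,\frac13,\frac13)$ and colour factor 6. We obtain
\begin{align}
\Gamma_{LL\bar E}&\geq\frac{|\lam|^2M^5F(\mmax)}{128\pi^3}
\left(g^2|n_2|^2+3g'^2|n_1|^2\right),\\
\Gamma_{\bar U\bar D\bar D}&\geq\frac{|\lam''|^2M^5F(\mmax)}{32\pi^3}\,
g'^2|n_1|^2 .
\end{align}
The bracket in the first line is at least $g^2P_0$, so $LL\bar E$ also has a
mixing-independent lifetime bound. The second line gives no such bound,
because $n_1$ can be arbitrarily small.

\begin{thebibliography}{99}
\bibitem{dm} H. Dreiner and P. Morawitz, {\it Signals for Supersymmetry at
HERA}, Nucl. Phys. B428 (1994) 31.
\bibitem{abc} H.K. Dreiner, Y.S. Koay, T. Potter, M. Sch\"urmann,
R. Sengupta, A. Shah and N. Strobbe, {\it The ABC of RPV III},
arXiv:2608.21033.
\bibitem{h1} H1 Collaboration, arXiv:1011.6359.
\bibitem{atlas} ATLAS Collaboration, arXiv:2603.01991.
\bibitem{bd} J. Butterworth and H. Dreiner, Nucl. Phys. B397 (1993) 3.
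\bibitem{bg} E.A. Baltz and P. Gondolo, hep-ph/9709445.
\bibitem{drs} H. Dreiner, P. Richardson and M.H. Seymour, JHEP 04 (2000) 008.
\bibitem{bgkt} F. Borzumati, R.M. Godbole, J.L. Kneur and F. Takayama,
hep-ph/0108244.
\bibitem{dhm} H.K. Dreiner, H.E. Haber and S.P. Martin, arXiv:0812.1594.
\bibitem{vds} J. de Vries, H.K. Dreiner and D. Schmeier, Phys. Rev. D94 (2016)
035006.
\bibitem{dd} F. Domingo and H.K. Dreiner, arXiv:2205.08141. The running is
given in their Eq.~(23).
\bibitem{martin} S.P. Martin, {\it A Supersymmetry Primer}, hep-ph/9709356.
\bibitem{ckmz} S.Y. Choi, J. Kalinowski, G. Moortgat-Pick and P.M. Zerwas,
Eur. Phys. J. C22 (2001) 563.
\bibitem{cg} M.S. Chanowitz and M.K. Gaillard, Nucl. Phys. B261 (1985) 379.
\end{thebibliography}

\end{document}
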